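\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Aut{\mathrm{Aut}}
\def\H{\mathrm{H}}
\def\PSL{\mathrm{PSL}}
\def\rev{\mathrm{rev}}
\def\dist{\mathrm{dist}}
\def\one{\mathbf{1}}
\newcommand{\sg}[1]{\langle #1 \rangle}

\begin{document}
\title{On groups all of whose Haar graphs are close to Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that all but five finite non-abelian groups have a non-Cayley Haar graph. We determine how far from Cayley graphs these graphs can be guaranteed to be. Every non-abelian group $H$ of sufficiently large order $n$ has a Haar graph in which at least $n\lfloor n/9\rfloor$ edges must be added or deleted to obtain a vertex-transitive graph. This bound is exact if and only if $H/Z(H)\cong D_6$. For a prescribed valency $k$, with $k$ and $n-k$ tending to infinity at any rate, we obtain the asymptotically optimal bound $(1-o(1))\,n\min\{k/4,\,n/9,\,(n-k)/4\}$. As an application of the method, we show that for non-solvable groups the optimal constant is $1/5$ in place of $1/9$.
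\end{abstract}

\section{Introduction}

All groups and graphs considered here are finite, and graphs are simple. Given a group $H$ and a subset $S\subseteq H$, the {\em Haar graph} $\H(H,S)$ is the bipartite graph with parts $H_0=\{h_0:h\in H\}$ and $H_1=\{h_1:h\in H\}$ in which $x_0$ is adjacent to $y_1$ exactly when $yx^{-1}\in S$. Its valency is $|S|$. A graph is a {\em Cayley graph} if some group of its automorphisms is regular on the vertices. We write $D_{2m}$ for the dihedral group of order $2m$ and $Q_8$ for the quaternion group.

Haar graphs of abelian groups are Cayley graphs, and Est\'elyi and Pisanski~\cite{EP} asked which other groups have only Cayley Haar graphs. Feng, Kov\'acs and Yang~\cite{FKY} proved that the inner abelian (that is, minimal non-abelian) ones are $D_6$, $D_8$, $D_{10}$ and $Q_8$, and that there are no non-solvable ones. Feng, Kov\'acs, Wang and Yang~\cite{FKWY} completed the list by adding $Q_8\times\Z_2$. Morris and Spiga~\cite{MS} then showed that, with ten exceptions, a non-abelian group is the full automorphism group of one of its Haar graphs. By a theorem of Gan, Spiga and Xia~\cite{GSX}, almost all Haar graphs of a large non-abelian group have this property.

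These results leave open whether the graphs become Cayley graphs after a negligible proportion of their edges is changed. For graphs on the same vertex set, let $\dist(\G,\Sigma)=|E(\G)\triangle E(\Sigma)|$. Define
$$
d(\G)=\min\{\dist(\G,\Sigma):\Sigma\text{ is a vertex-transitive graph on }V(\G)\}.
$$
The graph $\Sigma$ need not be bipartite or admit any prescribed group. In particular, $d(\G)$ is a lower bound for the distance from $\G$ to all Cayley graphs of all groups of order $|V(\G)|$. Measuring the failure of symmetry by edge changes goes back to Erd\H os and R\'enyi~\cite{ER}; see also \cite{GW}. Put
$$
D_k(H)=\max_{|S|=k}d(\H(H,S)),\qquad D(H)=\max_k D_k(H).
$$
The quantitative form of the question of Est\'elyi and Pisanski is the following.

\begin{prob}\label{P}
Find the best lower bounds on $D_k(H)$ and $D(H)$ that hold for all non-abelian groups $H$.
\end{prob}

We solve this problem asymptotically for $D_k(H)$, and obtain an exact bound for $D(H)$ when $H$ is large.

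\begin{thm}\label{main}
Let $H$ be a non-abelian group of order $n$.
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$ there is a number $k_0$, depending only on $\varepsilon$, such that
$$
D_k(H)\ge(1-\varepsilon)\,n\min\Big\{\frac k4,\ \frac n9,\ \frac{n-k}4\Big\}
\quad\text{whenever } k_0\le k\le n-k_0 .
$$
\item There is an absolute constant $n_0$ such that, if $n\ge n_0$, then $D(H)\ge n\lfloor n/9\rfloor$, with equality if and only if $H/Z(H)\cong D_6$.
\item If $H/Z(H)\cong\Z_2^2$, then every Haar graph of $H$ of valency $k$ is within distance $n\min\{k,n-k\}/4$ of a Cayley graph. If $H/Z(H)\cong D_6$, then every Haar graph of $H$ is within distance $n\lfloor n/9\rfloor$ of a Cayley graph.
\end{enumerate}
\end{thm}

Part (i) includes graphs of fixed valency on arbitrarily large groups: almost a quarter as many changes as there are edges are then needed. By (iii), none of the three terms in the minimum can be improved, even if distance is measured only to Cayley graphs. This remains so for inner abelian groups, as the inner abelian $2$-groups and the non-abelian groups $\Z_3\rtimes\Z_{2^m}$ show. Some threshold in (ii) is necessary because of the five groups above. We do not compute $k_0$ or $n_0$, so our theorem does not replace \cite{FKY,FKWY} for small groups.

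Section~2 fixes notation and quotes two known results. Section~3 develops general estimates for $d(\G)$. In Section~4 we prove Theorem~\ref{main}, and then show that $D(H)\ge(1/5-o(1))n^2$ for non-solvable groups, where $1/5$ is again optimal.

\section{Preliminaries}

Throughout, $H$ has order $n$, and its derived subgroup $H'$ has order $r$. The neighbourhood of a vertex $v$ in a graph $\G$ is $\G(v)$. For $g\in H$, the right translation $R(g):h_i\mapsto(hg)_i$ is an automorphism of every Haar graph of $H$. We call $yx^{-1}$ the {\em label} of the pair $(x,y)$, and also of $\{x_0,y_1\}$. By the triangle inequality,
\begin{equation}\label{lip}
|d(\H(H,S))-d(\H(H,T))|\le n\,|S\triangle T|.
\end{equation}

Asymptotic statements refer to an arbitrary sequence of groups and accompanying parameters. To prove one, we may pass to a subsequence of any supposed sequence of counterexamples. An event holds {\em with high probability} if its probability tends to $1$. We use $\E$ for expectations and for averages over finite sets, and $\one_X$ for the indicator function of $X$.

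Sums over $\chi$ range over the irreducible complex characters of $H$, and we write $\widetilde\chi=\chi/\chi(1)$. Recall that
\begin{equation}\label{reg}
\one_{\{1\}}=\sum_\chi\frac{\chi(1)^2}{n}\,\widetilde\chi,
\qquad
\one_{H'}=\frac rn\sum_{\chi(1)=1}\chi .
\end{equation}
Let $t(H)=\frac1n\sum_\chi\chi(1)$. If $H$ is non-abelian, then
\begin{equation}\label{t}
t(H)\le\frac1r+\frac12\Big(1-\frac1r\Big)\le\frac34 .
\end{equation}

Let $v_r$ be the function on $[0,1]$ which equals $x(1-x)$ at the multiples of $1/r$ and is linear between consecutive multiples. It is concave, symmetric about $1/2$, and at most $x(1-x)$. We have $v_r(1/2)=1/4$ for even $r$. For odd $r$, the function has the constant value $(1-r^{-2})/4$ on its middle interval. Since $x(1-x)\ge x/2$ on $[0,1/2]$, it follows that
\begin{equation}\label{v}
v_r(x)\ge\min\{x/2,\ 2/9,\ (1-x)/2\}\qquad(r\ge2).
\end{equation}

\begin{prop}\label{McD}
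{\rm (\cite{McD})} Let $X$ be a function of independent random variables, and suppose that changing the $i$-th variable changes $X$ by at most $c_i$. Then $\Prob(X\ge\E X+u)\le\exp(-2u^2/\sum_i c_i^2)$ for $u>0$.
\end{prop}

\begin{prop}\label{KM}
{\rm (\cite{KM})} Let $\alpha\in\Aut(H)$ with $\alpha^2=1$. There are numbers $\nu(\chi)\in\{0,1,-1\}$ such that
$|\{y\in H:yy^\alpha=h\}|=\sum_\chi\nu(\chi)\chi(h)$ for all $h\in H$.
\end{prop}

\section{Properties of Haar graphs close to vertex-transitive graphs}

Let $\G=\H(H,S)$, and let $\pi$ be any permutation of $V(\G)$. Denote by $\lambda(\pi)$ the proportion of the vertices of $H_0$ which $\pi$ sends into $H_1$. The same proportion of $H_1$ is sent into $H_0$. An edge of $\G$ is {\em reversed} by $\pi$ if both its ends change parts and its image is again an edge of $\G$. Let $\rev(\pi)$ be the number of reversed edges.

\begin{lem}\label{L-rev}
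Let $\Sigma$ be a vertex-transitive graph on $V(\G)$, and let $\pi$ be uniformly distributed in $\Aut(\Sigma)$. Then $\E\lambda(\pi)=1/2$ and
$$
\dist(\G,\Sigma)\ge n|S|-2\,\E\,\rev(\pi).
$$
\end{lem}

\begin{proof}
The image of each vertex is uniformly distributed, which gives the first assertion. Give each edge $e$ of $\Sigma$ an orientation $(v,w)$. For $i=0,1$, let $p_i(e)$ be the probability that $e^\pi\in E(\G)$ and $v^\pi\in H_i$. Then $p_i(e)\le1/2$, so $(1-2p_0(e))(1-2p_1(e))\ge0$. Also $|E(\G)\cap E(\Sigma)|=\sum_e(p_0(e)+p_1(e))$. Hence
$$
\dist(\G,\Sigma)=n|S|+\sum_e\big(1-2p_0(e)-2p_1(e)\big)\ge n|S|-4\sum_e p_0(e)p_1(e).
$$
Let $\pi'$ be an independent copy of $\pi$. Then $2p_0(e)p_1(e)$ is the probability that $e^\pi$ is an edge of $\G$ reversed by $\pi^{-1}\pi'$. As $\pi^{-1}\pi'$ is uniform in $\Aut(\Sigma)$, we get $2\sum_e p_0(e)p_1(e)\le\E\,\rev(\pi)$.
\end{proof}

To count reversed edges, let $U,W\subseteq H$ have the same size $m$, and let $f:U\to H$ and $g:W\to H$ be partial injections with domains $U'$ and $W'$. For $S\subseteq H$ and $\kappa:H\to\mathbb{C}$, put
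\begin{align*}
C_S(f,g)&=|\{(x,y)\in U'\times W': yx^{-1}\in S,\ f(x)g(y)^{-1}\in S\}|,\\
\Psi_{f,g}(\kappa)&=\frac1{m^2}\sum_{x\in U',\,y\in W'}\kappa\big(xy^{-1}f(x)g(y)^{-1}\big).
\end{align*}
A permutation $\pi$ has an {\em associated pair} $(f,g)$, with $U=W=H$, defined on the vertices that change parts by $(x_0)^\pi=f(x)_1$ and $(y_1)^\pi=g(y)_0$. For this pair, $\rev(\pi)=C_S(f,g)$.

Let $\Theta$ be a unitary representation affording an irreducible character $\chi$ of degree $q$. On $q\times q$ matrices we use the inner product $\sg{A,B}=\mathrm{tr}(AB^*)/q$, so that unitary matrices have norm $1$. Let $\Pi_x$ be the orthogonal projection of this $q^2$-dimensional space onto the line through $\Theta(x)$. Set
\begin{align*}
\eta_1&=\E_{x,x'\in U}\big\|\E_{y\in W}\Theta(yx'^{-1}xy^{-1})-\widetilde\chi(x'^{-1}x)I\big\|,\\
\eta_2&=\big\|\E_{x\in U}\Pi_x-q^{-2}\,\mathrm{Id}\big\|_{\rm HS},
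\end{align*}
and $\eta_\chi=\eta_1+\eta_2$. Here the Hilbert--Schmidt norm is the usual one, so $\|\Pi_x\|_{\rm HS}=1$. Schur's lemma and the orthogonality relations show that $\eta_\chi=0$ when $U=W=H$.

The same definitions make sense for lists $U$ and $W$. The mean of $m$ independent, identically distributed unit vectors has expected distance at most $m^{-1/2}$ from its expectation. Thus, if $U$ and $W$ are lists of $m$ elements, all chosen independently and uniformly from $H$, then
\begin{equation}\label{eta}
\E\,\eta_\chi\le 2m^{-1/2}.
\end{equation}

The next estimate is in the spirit of the bounds on approximate homomorphisms in \cite{MR}. Together with \eqref{reg} and \eqref{t}, it extends the classical fact that no automorphism of a non-abelian group inverts more than $3/4$ of the elements (see \cite{LM}). That fact was applied to Haar graphs in \cite{GSX}.

\begin{lem}\label{L-char}
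If $|U'|=\lambda m$ and $|W'|=\mu m$, then
$|\Psi_{f,g}(\widetilde\chi)|\le\sqrt{\lambda\mu}/\chi(1)+\sqrt{\eta_\chi}$.
\end{lem}

\begin{proof}
Put $F(x)=\Theta(f(x))$ and $G(y)=\Theta(g(y))$, with value $0$ outside $U'$ and $W'$, respectively. With averages over $x,x'\in U$ and $y\in W$, we have $\Psi_{f,g}(\widetilde\chi)=\E_y\sg{\E_x\Theta(xy^{-1})F(x),G(y)}$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\Psi_{f,g}(\widetilde\chi)|^2
&\le\mu\,\E_{x,x'}\big\langle\E_y\Theta(yx'^{-1}xy^{-1})F(x),F(x')\big\rangle\\
&\le\mu\,\E_{x,x'}\sg{\Theta(x),\Theta(x')}\sg{F(x),F(x')}+\eta_1 .
\end{align*}
Let $F_j(x)$ be the coordinates of $F(x)$ in an orthonormal basis. The last average equals $\sum_j\|\E_xF_j(x)\Theta(x)\|^2$. The operator $L:u\mapsto\E_xu(x)\Theta(x)$ on $L^2(U)$ satisfies $LL^*=\E_x\Pi_x$, so $\|L\|^2\le q^{-2}+\eta_2$. Since $\sum_j\E_x|F_j(x)|^2=\lambda$, we obtain $|\Psi_{f,g}(\widetilde\chi)|^2\le\lambda\mu q^{-2}+\eta_\chi$.
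\end{proof}

For a random set $S$ we must control $C_S(f,g)$ for all $f$ and $g$ at once. There are too many pairs for a direct union bound. We avoid this by sampling small subsets of vertices, a standard device in property testing~\cite{GGR}.

\begin{lem}\label{L-unif}
Let $N\unlhd H$ have bounded order, and let $|U|=|W|=m\to\infty$. Let $S$ be a random subset of $WU^{-1}$ whose intersections with the cosets of $N$ are independent. Then, with high probability,
$$
C_S(f,g)\le\E\,C_S(f,g)+o(m^2)
$$
uniformly over all partial injections $f:U\to H$ and $g:W\to H$. No upper bound on $n$ in terms of $m$ is required.
\end{lem}

\begin{proof}
Put $\ell=\lfloor m^{1/5}\rfloor$. A pair $(f,g)$ and $\ell$-subsets $X\subseteq U$, $Y\subseteq W$ determine a {\em table} indexed by $X\times Y$. Its entry at $(x,y)$ is $f(x)g(y)^{-1}$ if this is defined and lies in $WU^{-1}$, and is blank otherwise.

We first count tables. The non-blank positions form a bipartite graph on the disjoint union of $X$ and $Y$. Choose a rooted spanning tree in each component. The entries on such a tree determine the values of $f$ and $g$ on its vertices up to a common right factor, and hence all entries within the component. Positions between different components are blank. So a table is specified by $X$, $Y$ and, for each non-root vertex, a parent and an element of $WU^{-1}$. The number of tables is therefore at most
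$m^{2\ell}(\ell m^2+1)^{2\ell}=\exp(O(\ell\log m))$.

For a table $T$, let $C(T)$ count the non-blank positions whose label and entry both lie in $S$. Call $T$ {\em good} if the labels of its positions are pairwise distinct, and its non-blank entries are pairwise distinct. For a good table, the intersection of $S$ with the $i$-th coset of $N$ affects $c_i\le2|N|$ positions, and $\sum c_i\le2\ell^2$. Proposition~\ref{McD} gives
$$
\Prob\big(C(T)\ge\E\,C(T)+\ell^{7/4}\big)\le\exp\big(-\ell^{3/2}/(2|N|)\big).
$$
Hence, with high probability, $C(T)\le\E\,C(T)+\ell^{7/4}$ for all good tables. Fix such an outcome $S$.

Given $f$ and $g$, choose $X$ and $Y$ uniformly at random. By injectivity, two positions in the same row or column never have the same label or the same non-blank entry. Given $x\ne x'$ and $y$, at most one $y'$ gives $(x,y)$ and $(x',y')$ the same label, and at most one gives them the same non-blank entry. So the table fails to be good with probability at most $\ell^4/(m-1)$. Averaging $(C(T)-\E\,C(T))/\ell^2$ over $X$ and $Y$ yields
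$$
\frac{C_S(f,g)-\E\,C_S(f,g)}{m^2}\le\ell^{-1/4}+\frac{\ell^4}{m-1}=o(1).\qedhere
$$
\end{proof}

The last lemma of this section supplies all our upper bounds.

\begin{lem}\label{L-up}
Suppose that some $\alpha\in\Aut(H)$ with $\alpha^2=1$ inverts exactly $\sum_\chi\chi(1)$ elements. Let $b$ be the largest irreducible character degree of $H$. Then every Haar graph $\H(H,S)$ of valency $k$ is within distance $n\lfloor(1-1/b)\,v_r(k/n)\,n\rfloor$ of a Cayley graph.
\end{lem}

\begin{proof}
For $z\in H$, the map $\phi_z:s\mapsto z(s^\alpha)^{-1}z^\alpha$ satisfies $\phi_z^2=1$, so it preserves $S_z=S\cap\phi_z(S)$. Thus $T=z^{-1}S_z$ satisfies $T^\alpha=T^{-1}$. The involution $h_i\mapsto(h^\alpha)_{1-i}$ is then an automorphism of $\H(H,T)$, and together with $R(H)$ it generates a regular group. Hence $\H(H,S_z)\cong\H(H,T)$ is a Cayley graph.

Proposition~\ref{KM} with $h=1$ shows that $\nu(\chi)=1$ for all $\chi$. Since $\phi_z(s)=syy^\alpha$ for $y=s^{-1}z$, the same proposition gives
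$$
\E_z|S_z|=\frac1n\sum_\chi\sum_{s,s'\in S}\chi(s^{-1}s')=n\sum_\chi\frac{w_\chi}{\chi(1)},
\quad\text{where }
w_\chi=\frac{\chi(1)}{n^2}\sum_{s,s'\in S}\chi(s^{-1}s').
$$
Characters are positive definite functions, so $w_\chi\ge0$. For a coset $C$ of $H'$, put $\xi_C=|S\cap C|/r$. By \eqref{reg}, $\sum_\chi w_\chi=k/n=\E_C\,\xi_C$, and the linear characters contribute $\E_C\,\xi_C^2$. Thus the non-linear characters contribute $\E_C\,v_r(\xi_C)\le v_r(k/n)$. It follows that $\E_z|S\setminus S_z|\le(1-1/b)\,v_r(k/n)\,n$. Choose $z$ for which the integer $|S\setminus S_z|$ is at most this average.
\end{proof}

\begin{cor}\label{C-up}
Let $H$ be non-abelian with an abelian subgroup $A$ of index $2$. Then $r=|A:Z(H)|$, and every Haar graph of $H$ of valency $k$ is within distance $n\lfloor v_r(k/n)\,n/2\rfloor$ of a Cayley graph. In particular, Theorem~\ref{main}(iii) holds.
\end{cor}

\begin{proof}
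Fix $c\in H\setminus A$. The map $a\mapsto[a,c]$ is a homomorphism from $A$ onto $H'$ with kernel $Z(H)$. The assignments $a\mapsto a^{-1}$ $(a\in A)$ and $c\mapsto c^{-1}$ define an automorphism $\alpha$ with $\alpha^2=1$. It inverts precisely the $n/2+n/(2r)$ elements of $A\cup Z(H)c$. All irreducible characters have degree at most $2$, so this number equals $\sum_\chi\chi(1)$, and Lemma~\ref{L-up} applies.

If $H/Z(H)\cong\Z_2^2$ or $D_6$, take for $A$ the preimage of a cyclic subgroup of index $2$. Then $r=2$ or $3$, respectively. Finally, $v_2(x)=\min\{x,1-x\}/2$ and $v_3(x)\le2/9$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with dense graphs. Let $N\unlhd H$, and let $T$ be a random subset of $N$ with $\E|T|=p|N|$. For each coset $C$ of $N$, take a copy of $T$ and uniform elements $c\in C$ and $h\in H$, all independently, and set $S\cap C=cT^h$. We call $S$ an {\em $(N,T)$-random set}.

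Each element lies in $S$ with probability $p$, and
$$
\Prob(s,s'\in S)=p^2+\kappa(s^{-1}s'),
$$
where $\kappa(a)=\E|T^h\cap T^ha^{-1}|/|N|-p^2$ for $a\in N$, and $\kappa=0$ outside $N$. The function $\kappa$ is a class function of $H$. Being a covariance, it is positive definite. Therefore
$$
\kappa=\sum_\chi w_\chi\widetilde\chi,\qquad w_\chi\ge0,\qquad\sum_\chi w_\chi=p(1-p).
$$

\begin{lem}\label{L-model}
Let $|N|$ be bounded and $n\to\infty$. With high probability, $|S|=(p+o(1))n$, every permutation $\pi$ with associated pair $(f,g)$ satisfies
\begin{equation}\label{revS}
\rev(\pi)/n^2\le p^2\lambda(\pi)^2+\Psi_{f,g}(\kappa)+o(1),
\end{equation}
and
$$
d(\H(H,S))\ge\Big(\sum_\chi w_\chi\Big(1-\frac1{\chi(1)}\Big)-o(1)\Big)n^2 .
$$
\end{lem}

\begin{proof}
The first two assertions follow from Proposition~\ref{McD} and from Lemma~\ref{L-unif} with $U=W=H$. By Lemma~\ref{L-char}, the right side of \eqref{revS} is at most $\lambda(\pi)\big(p^2+\sum_\chi w_\chi/\chi(1)\big)+o(1)$. Now apply Lemma~\ref{L-rev}.
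\end{proof}

\begin{lem}\label{L-dense}
Let $H$ be non-abelian, and let $q$ be the least degree of a non-linear irreducible character of $H$. As $n\to\infty$, uniformly in $k$,
$$
D_k(H)\ge\big((1-1/q)\,v_r(k/n)-o(1)\big)n^2 .
$$
\end{lem}

\begin{proof}
Put $p=k/n$. For an $(N,T)$-random set $S$, let $\xi=|S\cap H'|/r$. By \eqref{reg}, the sum of $w_\chi$ over the linear characters is $\frac1r\sum_{a\in H'}\kappa(a)$, which is the variance of $\xi$. Hence
$$
\sum_{\chi(1)>1}w_\chi=\E\,\xi(1-\xi).
$$
We may assume that $r$ is bounded or tends to infinity. In the first case take $N=H'$, and let $|T|$ take only the values $\lfloor pr\rfloor$ and $\lceil pr\rceil$, with mean $pr$. The displayed sum is then $v_r(p)$. In the second case take $N=1$. The sum is then $p(1-p)(1-1/r)\ge v_r(p)-o(1)$. Apply Lemma~\ref{L-model}, and use \eqref{lip} to adjust $|S|$ to $k$.
\end{proof}

The error term makes Lemma~\ref{L-dense} useless when $k=o(n)$. In that range we construct a Haar graph which is an edge-disjoint union of small dense graphs.

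\begin{lem}\label{L-sparse}
If $k\to\infty$ and $k/n\to0$, then $D_k(H)\ge(1-t(H)-o(1))\,kn$.
\end{lem}

\begin{proof}
Fix $0<p<1$ and put $m=\lfloor\sqrt{k/p}\rfloor$, so that $m\to\infty$ and $m^2=o(n)$. Choose lists $U$ and $W$ of $m$ independent uniform elements of $H$. With high probability neither list has a repetition. Two distinct positions of $U\times W$ have the same label with probability $1/n$. Thus the expected number of positions whose label occurs more than once is at most $m^4/n=o(m^2)$. By \eqref{eta} and Markov's inequality, we may fix $m$-subsets $U$ and $W$ such that
$$
\sum_\chi\frac{\chi(1)^2}{n}\sqrt{\eta_\chi}=o(1),
$$
and such that the set $B$ of labels occurring exactly once has size $(1-o(1))m^2$.

Put each element of $B$ into $S$ independently with probability $p$. Then $\Prob(s,s'\in S)\le p^2+p\one_{\{1\}}(s^{-1}s')$ for all $s,s'\in H$. By \eqref{reg} and Lemmas~\ref{L-char} and~\ref{L-unif}, we can choose $S$ so that $|S|=(1+o(1))k$ and
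\begin{equation}\label{local}
C_S(f,g)\le m^2\Big(p^2+p\,t(H)\frac{\lambda+\mu}2+o(1)\Big)
\end{equation}
for all partial injections on $U$ and $W$, where $\lambda m$ and $\mu m$ are the sizes of their domains.

Let $\pi$ be a permutation of the vertices of $\G=\H(H,S)$, with associated pair $(f,g)$. For $z\in H$, define partial injections on $U$ and $W$ by $f_z(x)=f(xz)$ and $g_z(y)=g(yz)$. Averaged over $z$, each of their domains has size $\lambda(\pi)m$. Since $S\subseteq B$, every edge of $\G$ is $\{(xz)_0,(yz)_1\}$ for exactly one triple $(x,y,z)\in U\times W\times H$. So \eqref{local} gives
$$
\rev(\pi)=\sum_z C_S(f_z,g_z)\le kn\big(p+t(H)\lambda(\pi)+o(1)\big).
$$
By Lemma~\ref{L-rev}, $d(\G)\ge(1-t(H)-2p-o(1))kn$. Adjusting $|S|$ to $k$ costs $o(kn)$ by \eqref{lip}. As $p$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{lem}\label{L-comp}
If $k/n\to0$, then $D_{n-k}(H)\ge D_k(H)$ for large $n$.
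\end{lem}

\begin{proof}
Let $|S|=k$, $\G=\H(H,H\setminus S)$ and $K=\H(H,H)$. Let $\Sigma$ be a vertex-transitive graph nearest to $\G$, and put $Y=\Aut(\Sigma)$. As $K$ is vertex-transitive, $\dist(\Sigma,K)\le2kn=o(n^2)$. For $\pi\in Y$, it follows that
$$
4\lambda(\pi)(1-\lambda(\pi))n^2=\dist(K^\pi,K)=o(n^2).
$$
So $\lambda(\pi)$ is uniformly close to $0$ or to $1$, and the elements of the first kind form a subgroup $Y^+$ of index at most $2$. This subgroup is intransitive, because $\lambda$ has mean $1/2$ on a transitive group. Hence it has two orbits $V_0$ and $V_1$ of size $n$, which are permuted by $Y$. If $|V_0\cap H_0|=\xi n$, the mean of $\lambda$ on $Y^+$ is $2\xi(1-\xi)$. We may therefore name the orbits so that $\xi=1-o(1)$.

Let $K'$ be the complete bipartite graph with parts $V_0$ and $V_1$. The symmetric difference $\Sigma\triangle K'$ is vertex-transitive and has $o(n^2)$ edges, so its valency is $o(n)$. Suppose that $V_0\ne H_0$, and choose $v\in H_0\cap V_1$ and $w\in H_1\cap V_0$. Then $\Sigma$ and $\G$ differ on $4n-o(n)$ of the pairs meeting $\{v,w\}$. After $v$ and $w$ are interchanged in $\Sigma$, they differ on only $o(n)$ of these pairs. This contradicts the choice of $\Sigma$.

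Thus $K'=K$, the graph $\Sigma\triangle K$ is vertex-transitive, and
$d(\G)=\dist(\G\triangle K,\Sigma\triangle K)\ge d(\H(H,S))$.
\end{proof}

Next we remove the error term for the extremal groups. Suppose that $H'=\sg a$ has order $3$ and is not central. If $c$ does not commute with $a$, then its conjugacy class is $cH'$. So $B=C_H(c)$ has index $3$ and meets $H'$ trivially. Therefore
\begin{equation}\label{split}
H=\sg a\rtimes B,\qquad B\text{ is abelian},\qquad Z(H)=C_B(a),
\end{equation}
and $H/Z(H)\cong D_6$. Conversely, if $H/Z(H)\cong D_6$, then $H'$ is not central, and it has order $3$ by Corollary~\ref{C-up}.

\begin{lem}\label{L-exact}
If $H/Z(H)\cong D_6$ and $n$ is sufficiently large, then $D(H)=n\lfloor n/9\rfloor$.
\end{lem}

\begin{proof}
The upper bound is in Corollary~\ref{C-up}. For the lower bound, use \eqref{split} and put $N=\sg a$. The {\em sign} of $h\in H$ is the number $\sigma=\pm1$ with $hah^{-1}=a^\sigma$. There are $n/6$ cosets of $N$ of each sign. Let $\omega$ be a primitive cube root of unity.

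\medskip\noindent{\bf Step 1.} The choice of $S$.\medskip

Let $T$ be uniform among the six subsets of $N$ of size $1$ or $2$, and let $S$ be $(N,T)$-random. Then $p=1/2$, $\kappa(1)=1/4$ and $\kappa(a^{\pm1})=-1/12$. Thus
$$
\kappa=\tfrac1{36}\one_N+\tfrac29\kappa_2,
$$
where $\kappa_2(a^i)=\mathrm{Re}\,\omega^i$ and $\kappa_2=0$ outside $N$. By \eqref{reg}, $\one_N$ is the average of the linear characters, and $\kappa_2$ is the average of the $\widetilde\chi$ with $\chi(1)=2$.

Since $\kappa(h)\le0$ for $h\ne1$, Proposition~\ref{McD} and a union bound show that, with high probability, $|S\cap Sh|$ and $|S\cap hS|$ are at most $(1/4+o(1))n$ for all $h\neq1$. Hence $\G=\H(H,S)$ satisfies
\begin{equation}\label{nbr}
|\G(v)\triangle\G(w)|\ge(1/2-o(1))n\quad\text{for all distinct vertices }v,w.
\end{equation}

For $\beta\in B$, say that the coset $N\beta$ has {\em type} $i\in\Z_3$ if $S\cap N\beta$ is $\{a^i\beta\}$ or its complement in $N\beta$. The types are independent and uniform. So we can fix an outcome and then alter $o(n)$ cosets in such a way that, within each sign, each type occurs $\lfloor n/18\rfloor$ or $\lceil n/18\rceil$ times. The estimates \eqref{revS}, \eqref{nbr} and $|S|=(1/2+o(1))n$ survive this alteration.

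\medskip\noindent{\bf Step 2.} The choice of a permutation.\medskip

Let $\Sigma$ be a vertex-transitive graph nearest to $\G$. For $\pi\in\Aut(\Sigma)$ with associated pair $(f,g)$, write $\lambda=\lambda(\pi)$, $\Psi_1=\Psi_{f,g}(\one_N)$ and $\Psi_2=\Psi_{f,g}(\kappa_2)$. Then \eqref{revS} reads
$$
\frac{\rev(\pi)}{n^2}\le\frac{7\lambda}{18}
-\Big[\frac{\lambda-\lambda^2}4+\frac{\lambda-\Psi_1}{36}+\frac29\Big(\frac\lambda2-\Psi_2\Big)\Big]+o(1).
$$
The three terms in the bracket are non-negative by Lemma~\ref{L-char}. Since $d(\G)\le n^2/9$, Lemma~\ref{L-rev} gives $\E\,\rev(\pi)/n^2\ge7/36-o(1)$. So the bracket has mean $o(1)$. Also $\Prob(\lambda\ge1/4)\ge1/3$, because $\E\lambda=1/2$. We can therefore fix $\pi$ with
$$
\lambda=1-o(1),\qquad\Psi_1=1-o(1),\qquad\Psi_2=\tfrac12-o(1).
$$
As $\pi$ preserves $\Sigma$,
\begin{equation}\label{tri}
\dist(\G^\pi,\G)\le2d(\G).
\end{equation}

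\medskip\noindent{\bf Step 3.} The structure of $\pi$.\medskip

The estimate for $\Psi_1$ says that $xf(x)N=yg(y)N$ for all but $o(n^2)$ pairs $(x,y)$. So there is a coset $hN$ containing $xf(x)$ and $yg(y)$ for all but $o(n)$ values of $x$ and $y$. Replace $\pi$ by $\pi R(h^{-1})$. This preserves $\lambda$, $\Psi_1$, $\Psi_2$ and \eqref{tri}, which are all we shall use. There are now functions $\phi,\psi:H\to\Z_3$ such that
$$
f(x)=a^{\phi(x)}\beta^{-1},\qquad g(y)=a^{\psi(y)}\gamma^{-1}
$$
for all but $o(n)$ elements $x=a^i\beta$ and $y=a^j\gamma$, where $\beta,\gamma\in B$. If these elements have signs $\sigma$ and $\tau$, then
\begin{equation}\label{labels}
yx^{-1}=a^{j-\sigma\tau i}\gamma\beta^{-1},\qquad
f(x)g(y)^{-1}=a^{\phi(x)-\sigma\tau\psi(y)}\gamma\beta^{-1}.
\end{equation}
Averaging over the elements $x$ or $y$ of sign $\sigma$, put
$$
P_\sigma=\E\,\omega^{\phi(x)+i},\quad Q_\sigma=\E\,\omega^{\phi(x)-i},\quad
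P'_\sigma=\E\,\omega^{j+\psi(y)},\quad Q'_\sigma=\E\,\omega^{j-\psi(y)}.
$$
By \eqref{labels},
$$
\mathrm{Re}\sum_{\sigma=\pm1}\big(P_\sigma\overline{P'_\sigma}+Q_\sigma\overline{Q'_{-\sigma}}\big)=4\Psi_2+o(1)=2-o(1).
$$
The functions $\omega^i$ and $\omega^{-i}$ are orthonormal on the elements of each sign. Bessel's inequality gives $|P_\sigma|^2+|Q_\sigma|^2\le1$ and $|P'_\sigma|^2+|Q'_\sigma|^2\le1$. By the Cauchy--Schwarz inequality, these four inequalities are tight up to $o(1)$, and
\begin{equation}\label{PQ}
P'_\sigma=P_\sigma+o(1),\qquad Q'_{-\sigma}=Q_\sigma+o(1).
\end{equation}
Tightness means that, on the elements of sign $\sigma$, the function $\omega^{\phi(x)}$ is within $o(1)$ of $P_\sigma\omega^{-i}+Q_\sigma\omega^i$ in $L^2$. Hence $|P_\sigma\omega^{-i}+Q_\sigma\omega^i|^2=1+o(1)$ for $i=0,1,2$, which forces $P_\sigma Q_\sigma=o(1)$.

Combining this with \eqref{PQ} and tightness, we see that either all four numbers $P_{\pm1},P'_{\pm1}$ or all four numbers $Q_{\pm1},Q'_{\pm1}$ have modulus $1-o(1)$. If an average of cube roots of unity has modulus $1-o(1)$, then almost all its terms are equal. So there are $c_1,c_{-1}\in\Z_3$ such that, with $o(n)$ exceptions, one of the following holds:
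\begin{enumerate}[(a)]
\item $\phi(x)=c_\sigma-i$ and $\psi(y)=c_\tau-j$;
\item $\phi(x)=i+c_\sigma$ and $\psi(y)=j-c_{-\tau}$.
\end{enumerate}
Applied to all $x$ and $y$, these formulas define a permutation $\delta$ which interchanges $H_0$ and $H_1$ and agrees with $\pi$ at all but $o(n)$ vertices.

\medskip\noindent{\bf Step 4.} The exact count.\medskip

By \eqref{labels}, $\delta$ preserves all labels of one sign, namely $+1$ in case (a) and $-1$ in case (b). It changes each label $a^l\beta$ of the other sign into $a^{c_1+c_{-1}-l}\beta$. This reflection of $\Z_3$ has exactly one fixed point. It preserves $S\cap N\beta$ for one type, and changes it in exactly two elements for each of the other types. Therefore $\G^\delta=\H(H,S^*)$ with $|S\triangle S^*|=2e$, where
$$
\lfloor n/9\rfloor=n/6-\lceil n/18\rceil\le e\le n/9+1 .
$$

Let $X$ be the set of vertices moved by $\rho=\delta^{-1}\pi$, so $|X|=o(n)$. We compare $\dist(\G^\pi,\G)$ with $\dist(\G^\delta,\G)=2en$. Pairs disjoint from $X$ contribute equally to both. Pairs meeting $X$ contribute at most $2e|X|$ to the second. For each $v\in X$, the pairs $\{v^\rho,w\}$ with $w\notin X$ contribute to the first at least
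$$
|\G^\delta(v)\triangle\G(v^\rho)|-|X|\ge|\G(v)\triangle\G(v^\rho)|-2e-|X|\ge(5/18-o(1))n>2e,
$$
by \eqref{nbr}. Hence $\dist(\G^\pi,\G)\ge2en$, and \eqref{tri} gives $d(\G)\ge en\ge n\lfloor n/9\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (iii) was proved in Corollary~\ref{C-up}.

If (i) fails for some $\varepsilon$, there is a sequence of counterexamples in which $\min\{k,n-k\}\to\infty$ and $k/n$ tends to a limit $p$. If $0<p<1$, this contradicts Lemma~\ref{L-dense} and \eqref{v}, since $q\ge2$. If $p=0$, it contradicts Lemma~\ref{L-sparse} and \eqref{t}. Lemma~\ref{L-comp} reduces the case $p=1$ to the case $p=0$.

For (ii), by Lemma~\ref{L-exact} we may assume that $H/Z(H)\not\cong D_6$. Apply Lemma~\ref{L-dense} with $k=\lfloor n/2\rfloor$. If $r\ne3$, then $v_r(1/2)\ge6/25$, so $D(H)\ge(3/25-o(1))n^2$. If $r=3$, then $H'$ is central, by the discussion before Lemma~\ref{L-exact}. In a non-linear irreducible representation, a generator of $H'$ acts as a scalar of order $3$ with determinant $1$. Thus $q\ge3$, and $D(H)\ge(4/27-o(1))n^2$. Both $3/25$ and $4/27$ exceed $1/9$, which proves (ii).
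\end{proof}

The same lemmas give two further results. The first combines Lemma~\ref{L-dense} with Corollary~\ref{C-up}. The second, which complements \cite{GSX}, is Lemma~\ref{L-model} with $N=1$ and $p=1/2$; in that case $w_\chi=\chi(1)^2/(4n)$.

\begin{cor}\label{C}
Let $H$ be non-abelian of order $n\to\infty$.
\begin{enumerate}[(i)]
\item If $H$ has an abelian subgroup of index $2$, then $D_k(H)=\big(\frac12v_r(k/n)+o(1)\big)n^2$.
\item For all but $o(2^n)$ subsets $S\subseteq H$,
$$
d(\H(H,S))\ge\Big(\frac{1-t(H)}4-o(1)\Big)n^2\ge\Big(\frac1{16}-o(1)\Big)n^2.
$$
\end{enumerate}
\end{cor}

We end with a sharp quantitative form of the theorem in \cite{FKY} that non-solvable groups have non-Cayley Haar graphs. Besides the odd order theorem and basic character theory, we use the following known facts.
\begin{enumerate}[(F1)]
\item If a group $N$ has at least $\varepsilon|N|$ conjugacy classes, then it has a normal subgroup $K$ with $|N:K|$ and $|K'|$ bounded in terms of $\varepsilon$ (Neumann~\cite{N}).
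\item The order of the derived subgroup of a group is bounded in terms of the index of its centre (Schur; see \cite[10.1.4]{R}).
\item The only non-abelian simple groups with a non-trivial irreducible character of degree at most $4$ are $A_5$ and $\PSL(2,7)$ (see \cite{B}).
\end{enumerate}

\begin{thm}\label{nonsolv}
If $H$ is non-solvable of order $n\to\infty$, then $D(H)\ge(1/5-o(1))n^2$. If $H=A_5\times A$ with $A$ abelian, then every Haar graph of $H$ is within distance $n^2/5$ of a Cayley graph.
\end{thm}

\begin{proof}
The automorphism of $A_5\times A$ which fixes $A_5$ pointwise and inverts $A$ inverts $16|A|$ elements. The character degrees of $A_5$ are $1,3,3,4,5$, with sum $16$. So the second assertion follows from Lemma~\ref{L-up}.

For the first, put $s=\sum_{\chi(1)\le4}\chi(1)^2/n$. If $s\to0$, then $t(H)\le1/5+o(1)$ and Corollary~\ref{C}(ii) applies. So assume that $s\ge\varepsilon$ for a fixed $\varepsilon>0$. Let $N\ne1$ be the last term of the derived series of $H$.

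\medskip\noindent{\bf Claim.} The order of $N$ is bounded in terms of $\varepsilon$.\medskip

The group $H$ has at least $\varepsilon n/16$ irreducible characters, and at most $|H:N|$ of them lie over any one irreducible character of $N$. So $N$ has at least $\varepsilon|N|/16$ conjugacy classes. Take $K$ as in (F1). Replacing it by $C_K(K')$, we may assume that $K$ is nilpotent of class at most $2$.

Let $\Theta$ be an irreducible representation of $N$ of degree at most $4$. Being perfect, $N$ has no proper subgroup of index at most $4$. By Clifford's theorem, $\Theta|_K$ is a multiple of one irreducible representation. Hence the centre of $\Theta(K)$ consists of scalars, and it has index at most $16$ by \cite[Theorem~2.31]{I}. Its preimage in $K$ is $\{x\in K:[x,K]\le\ker\Theta\}$, which depends only on $K'\cap\ker\Theta$. So only boundedly many subgroups arise as $\Theta$ varies, and their intersection $M$ is normal of bounded index in $N$.

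The subgroup $L=[M,N]$ lies in the kernel of every such $\Theta$. It therefore lies in the kernel of every irreducible character of $H$ of degree at most $4$, which gives $\varepsilon\le s\le1/|L|$. The perfect group $N/L$ has centre of bounded index, so it has bounded order by (F2). This proves the claim.

\medskip
Let $\bar N$ be a non-abelian simple quotient of $N$. If $\bar N$ is $A_5$ or $\PSL(2,7)$, consider its $2$-transitive action on $6$ or $8$ points, respectively. Let $\bar T$ consist of the elements sending a given point into a given half of the points. Then $\one_{\bar T}-1/2$ is a matrix coefficient of an irreducible representation of degree $5$ or $7$. For any other $\bar N$, let $\bar T$ be any subset of size $|\bar N|/2$.

Let $T$ be the preimage of $\bar T$ in $N$. In all cases, using (F3), $\one_T-1/2$ is a linear combination of matrix coefficients of irreducible representations of $N$ of degree at least $5$. The same holds for the restriction to $N$ of the covariance $\kappa$ of an $(N,T)$-random set, because this restriction is the average of the $H$-conjugates of the autocorrelation of $\one_T-1/2$. As $\kappa$ vanishes outside $N$, orthogonality gives $w_\chi=0$ whenever $\chi(1)\le4$. Since $\sum_\chi w_\chi=1/4$, Lemma~\ref{L-model} yields $D(H)\ge(\frac14\cdot\frac45-o(1))n^2$.
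\end{proof}

\begin{thebibliography}{99}
\bibitem{B} H.~F.~Blichfeldt, {\em Finite Collineation Groups}, University of Chicago Press, 1917.
\bibitem{ER} P.~Erd\H os, A.~R\'enyi, Asymmetric graphs, Acta Math. Acad. Sci. Hungar. 14 (1963), 295--315.
\bibitem{EP} I.~Est\'elyi, T.~Pisanski, Which Haar graphs are Cayley graphs?, Electron. J. Combin. 23 (2016); arXiv:1505.01475.
\bibitem{FKWY} Y.-Q.~Feng, I.~Kov\'acs, J.~Wang, D.-W.~Yang, Existence of non-Cayley Haar graphs, European J. Combin. 89 (2020); arXiv:1908.04551.
\bibitem{FKY} Y.-Q.~Feng, I.~Kov\'acs, D.-W.~Yang, On groups all of whose Haar graphs are Cayley graphs, arXiv:1707.03090.
\bibitem{GSX} Y.~Gan, P.~Spiga, B.~Xia, Asymptotic enumeration of Haar graphical representations, arXiv:2405.09192.
\bibitem{GGR} O.~Goldreich, S.~Goldwasser, D.~Ron, Property testing and its connection to learning and approximation, J. ACM 45 (1998), 653--750.
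\bibitem{GW} O.~Goldreich, A.~Wigderson, Robustly self-ordered graphs: constructions and applications to property testing, arXiv:2112.00673.
\bibitem{I} I.~M.~Isaacs, {\em Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{KM} N.~Kawanaka, H.~Matsuyama, A twisted version of the Frobenius--Schur indicator and multiplicity-free permutation representations, Hokkaido Math. J. 19 (1990), 495--508.
\bibitem{LM} H.~Liebeck, D.~MacHale, Groups with automorphisms inverting most elements, Math. Z. 124 (1972), 51--63.
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in: {\em Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.
\bibitem{MR} C.~Moore, A.~Russell, Approximate representations and approximate homomorphisms, arXiv:1009.6230.
\bibitem{MS} J.~Morris, P.~Spiga, Haar graphical representations of finite groups and an application to poset representations, arXiv:2404.12658.
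\bibitem{N} P.~M.~Neumann, Two combinatorial problems in group theory, Bull. London Math. Soc. 21 (1989), 456--458.
\bibitem{R} D.~J.~S.~Robinson, {\em A Course in the Theory of Groups}, 2nd ed., Springer, 1996.
\end{thebibliography}

\end{document}
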